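# A short proof of the Hilton–Milner theorem for $(k,\ell)$-sum-free sets in $\mathbb F_p^n$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $p=(k+\ell)m+2+\lambda$ be prime. For $0\le\lambda\le k+\ell-5$ and large $m$, Wei, Zhang and Ge classified the largest $(k,\ell)$-sum-free subsets of $\mathbb F_p^n$ that do not lie in one of maximum size. We give a short proof, based on the level sets of the fibre density. It works for all $m\ge 6$ and needs no hypothesis related to the $3k-4$ conjecture. The same argument settles the cases $\lambda=k+\ell-4$ and $\lambda=k+\ell-3$, which answers a question of theirs.

## 1. Introduction

Throughout, $k>\ell\ge1$ and $n\ge 1$ are integers, $s=k+\ell$, and
$$p=sm+2+\lambda,\qquad 0\le\lambda\le s-3,$$
is a prime. In particular $p<s(m+1)$. We write $hX$ for the $h$-fold sumset of $X$, with $0X=\{0\}$, and $[a,a+d]$ for the interval $\{a,a+1,\dots,a+d\}\subseteq\mathbb F_p$. A set $A$ is *$(k,\ell)$-sum-free*, or simply *free*, if $kA\cap\ell A=\emptyset$.

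Write $\mathbb F_p^n=\mathbb F_p\times K$, where $K=\mathbb F_p^{n-1}$, and put $q=|K|$. The *fibres* of $A\subseteq\mathbb F_p^n$ are the sets $A_x=\{y\in K:(x,y)\in A\}$. Two sets are *isomorphic* if an automorphism of $\mathbb F_p^n$ maps one to the other.

### Previous results

The largest free sets are, up to isomorphism, the cuboids $J\times K$ in which $J$ is a free interval with $m+1$ elements. See Yap [13] for $(k,\ell)=(2,1)$, Bier–Chin [2] and Plagne [9] for $n=1$, and [1, 5, 12] for more general results. A set is *trivial* if it is isomorphic to a subset of such a cuboid.

Reiher and Zotova [10] determined the largest nontrivial free sets for $(k,\ell)=(2,1)$ and $p\ge11$. Wei, Zhang and Ge [12] treated general $(k,\ell)$. Their answer consists of the following sets and their isomorphic copies.

* **Type 1.** The set $[c,c+m-1]\times K$, where the residue $g$ of $\ell c-k(c+m-1)$ satisfies $1\le g\le\ell$ or $\ell+\lambda+2\le g\le k$.
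* **Type 2** (only for $\ell=1$). The set
$$\big(\{c\}\times(K\setminus H)\big)\cup\big([c+1,c+m-1]\times K\big)\cup\big(\{c+m\}\times H\big),$$
where $k(c+m)=c$ and $H$ is a proper subspace of $K$.

The main theorem of [12], Theorem I.4 there, is Theorem 1 below under the stronger hypothesis
$$m\ge\max\Big\{5T(1/s),\ (s+\lambda+4)\big(1+\tfrac1s\big)s^{1/(s-2)}\Big\}.$$
Here the function $T$ measures the range in which the $3k-4$ conjecture holds in $\mathbb F_p$. The second term always exceeds $9$ and tends to infinity with $s$. I know of no proof other than the one in [12].

### What is new

**Theorem 1.** *Let $\lambda\le s-5$ and $m\ge6$. Every nontrivial free set $A\subseteq\mathbb F_p^n$ with $|A|\ge mp^{n-1}$ is of type 1 or type 2.*

The main contribution is the proof. The argument in [12, Sections III–IV] sorts the fibres by size and locates the $m$ largest by analysing intervals with holes. It then proves three successively sharper inequalities for sums of $s$ fibre sizes, and applies them to explicit partitions of the index set.

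We need none of these steps. Let $f(x)=|A_x|/q$ and let $S$ be the support of $f$. For some $t$, the level sets $\{f>t\}$ and $\{f>1-t\}$ have sizes adding up to at least $2m$. We place these two sets in two of the $s$ variables of the equation, and all of $S$ in the other $s-2$. There can be no solution, and this forces $S$ into a short progression. The two endpoints of $S$ then determine $A$.

The argument also covers the two remaining values of $\lambda$. Put $a=(\ell m+\ell-1)/(k-\ell)\in\mathbb F_p$ and $b=a+m+1$. For a subspace $H\subseteq K$ and a nonempty union $P$ of cosets of $H$, let $E(H,P)\subseteq[a,b]\times K$ be the set with the following fibres.

| $x$ | $a$ | $a+1$ | $a+2,\dots,b-2$ | $b-1$ | $b$ |
|---|---|---|---|---|---|
| fibre | $H$ | $K\setminus\ell P$ | $K$ | $K\setminus(H-(\ell-1)P)$ | $P$ |

**Theorem 2.** *Let $s\ge4$, $\lambda\in\{s-4,s-3\}$ and $m\ge12$. Every nontrivial free set $A\subseteq\mathbb F_p^n$ with $|A|\ge mp^{n-1}$ is of type 1, of type 2, or isomorphic to a set $E(H,P)$ such that:*

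* *if $\lambda=s-4$, then $P=H$;*
* *if $\lambda=s-3$, then $0\notin kP$, and $P$ is a single coset of $H$ when $\ell\ge2$.*

Section 5 checks that all the listed sets are free, nontrivial and of size $mp^{n-1}$. Thus Theorem 2 solves Problem VI.3 of [12].

The cases $(s,\lambda)=(5,1)$ and $(4,1)$ give Theorems I.5 and I.6 of [12], whose proofs there use ten tables of cases. In the terminology of [12], $E(K,K)$ is type 3, the other sets $E(H,H)$ with $s=5$ are type 4, and the sets $E(H,P)$ with $s=4$ are type 5.

**Credit for ideas.** Projecting along a large Fourier coefficient is standard in this subject [4, 10, 12]. Integrating a sumset inequality over level sets is a familiar device from Brunn–Minkowski theory. Step 2 below is in the spirit of the work of Eberhard, Green and Manners [3] on sets of doubling less than $4$. The treatment of the equality cases follows [10, 12].

## 2. Tools

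We quote two results.

**Kneser's theorem** [8]. If $X,X'$ are finite nonempty subsets of an abelian group and $H$ is the stabiliser of $X+X'$, then $|X+X'|\ge|X|+|X'|-|H|$.

In a finite $\mathbb F_p$-vector space $W$, every proper subgroup has index at least $p$. Hence
$$|X+X'|\ge\min\big(|W|,\ |X|+|X'|-|W|/p\big).\tag{1}$$
For $W=\mathbb F_p$ this is the Cauchy–Davenport inequality.

**Inverse theorem.** *Let $X,S\subseteq\mathbb F_p$ satisfy $|X|,|S|\ge5$ and $|X+S|=|X|+|S|+r\le p-5$. Then $S$ lies in an arithmetic progression with $|S|+r+1$ terms in each of these cases:*

* *$r=-1$ (Vosper [11]);*
* *$r=0$ (Hamidoune–Rødseth [6]);*
* *$r=1$ and $p\ge53$ (Hamidoune–Serra–Zémor [7]).*

The case $r=1$ is used only for Theorem 2. The proof in [12] also quotes Kneser's theorem, Vosper's theorem and the case $r=0$ (as Theorem III.1). So our proof of Theorem 1 uses no tool beyond those.

We also need two elementary facts.

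**Cosets.** If $X\ne\emptyset$ and $|2X|=|X|$, then $X$ is a coset of a subspace. Indeed, after translating so that $0\in X$, we have $2X=X$. If a fibre $A_a$ with $a\neq0$ is a coset $H+y_0$, then the *shear* $(x,y)\mapsto(x,y-xa^{-1}y_0)$ is an automorphism that translates every fibre and turns $A_a$ into $H$.

**Intervals.** If $I=[a,b]$ with $b=a+d$, then
$$\ell I-kI=[g,g+sd],\qquad\text{where } g=\ell a-kb.\tag{2}$$
For example, $[a,a+m]$ is free exactly when $g=j+1$ with $0\le j\le\lambda$, and negation exchanges $j$ and $\lambda-j$. Up to isomorphism, our cuboids are therefore the extremal cuboids listed in [12].

## 3. Proof of Theorem 1

Let $A$ be a nontrivial free set with $|A|\ge mq$. The hypothesis $\lambda\le s-5$ enters only in Step 3, after Lemma 4. Elsewhere we use only $s\ge4$, $m\ge6$ and $p<s(m+1)$.

### Step 1. Choosing coordinates

For a character $\chi$ of $\mathbb F_p^n$, put $\widehat A(\chi)=\sum_{v\in A}\chi(v)$. Let $R=\max_{\chi\ne1}|\widehat A(\chi)|$. Since $A$ is free, $\sum_\chi\widehat A(\chi)^k\,\overline{\widehat A(\chi)}^{\,\ell}=0$. Separating the trivial character and using Parseval's identity gives
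$$|A|^s\le R^{s-2}\,|A|\,(p^n-|A|).$$
Thus
$$(|A|/R)^{s-2}\le p/m-1<\tfrac54s-1\le2^{s-2},$$
and so $R>|A|/2$.

Choose coordinates so that $R$ is attained at the character $(x,y)\mapsto\zeta^x$, where $\zeta=e^{2\pi i/p}$. Define
$$f(x)=|A_x|/q,\qquad L_t=\{x\in\mathbb F_p:f(x)>t\},\qquad S=L_0.$$
Then $f=\int_0^1 1_{L_t}\,dt$, and
$$\sum_x f(x)\ge m,\qquad\Big|\sum_x f(x)\zeta^x\Big|>\frac m2.\tag{3}$$
In particular $|S|\ge m$.

### Step 2. Some fibre is more than half full

**Lemma 3.** $|L_{1/2}|>m/2-3$. *In particular $L_{1/2}\neq\emptyset$.*

*Proof.* We first bound $|2A|$. Write each of $kA$ and $\ell A$ as a sum of copies of $2A$ and at most one copy of $A$. Altogether this uses $j\ge(s-2)/2$ copies of $2A$, $s-2j$ copies of $A$, and $s-j-2$ additions. As $kA$ and $\ell A$ are disjoint, no partial sum is the whole space. So (1) gives
$$pq\ge|kA|+|\ell A|\ge j|2A|+(s-2j)mq-(s-j-2)q.$$
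Therefore $j(|2A|/q-2m)\le2s-3-j\le3j+1\le4j$, that is,
$$|2A|\le(2m+4)q.$$

Let $F(z)=|(2A)_z|/q$. If $0\le t\le\frac12$ and $z\in L_t+L_t$, then (1), applied to two fibres of $A$, gives $F(z)\ge2t-1/p$. So the set of $t\in[0,\frac12]$ with $z\in L_t+L_t$ has measure at most $\frac12(F(z)+1/p)$. Summing over $z$ yields
$$\int_0^{1/2}|L_t+L_t|\,dt\le\frac12\Big(\frac{|2A|}q+1\Big)\le m+\frac52.$$
Put $\mu(t)=\min(2|L_t|,p)$. By Cauchy–Davenport, $\mu(t)\le|L_t+L_t|+1$. Hence $\int_0^{1/2}\mu\le m+3$.

On the other hand, $\big|\sum_{x\in L_t}\zeta^x\big|\le\min(|L_t|,\,p-|L_t|)$, which says that
$$\mu(t)\ge|L_t|+\Big|\sum_{x\in L_t}\zeta^x\Big|.$$
Integrating and using (3), we get $\int_0^1\mu>3m/2$. Consequently $|L_{1/2}|\ge\int_{1/2}^1\mu>m/2-3$. ∎

### Step 3. The support lies in a short progression

Let $Y=(k-1)S-(\ell-1)S$. Every $z\in Y$ is the first coordinate of some $w\in(k-1)A-(\ell-1)A$. Since $A$ is free, $A+w$ is disjoint from $A$. Comparing their fibres over $x+z$ gives
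$$f(x)+f(x+z)\le1\qquad\text{for all }x\in\mathbb F_p,\ z\in Y.\tag{4}$$

**Lemma 4.** *Suppose that $U=L_t$ and $V=L_{1-t}$ are both nonempty. Then there are a set $X\subseteq\mathbb F_p$ and a choice of sign such that $|X|\ge|U|$, $|X\pm S|\le p-|V|$, and*
$$|S|-1\le|X\pm S|-|X|\le\frac{p-|U|-|V|}{s-2}.$$

*Proof.* We have $f(u)+f(v)>1$ for all $u\in U$ and $v\in V$. By (4), $U+Y$ is disjoint from $V$. The set $U+Y$ is obtained from $U$ by $s-2$ successive additions of $S$ or $-S$. Together these increase the size by at most $p-|V|-|U|$. Let $X\to X\pm S$ be the addition with the smallest increase. The lower bound $|S|-1$ is Cauchy–Davenport. ∎

The hypothesis $\lambda\le s-5$ says precisely that
$$p<2m+(s-2)(m+1).\tag{5}$$
We apply Lemma 4 twice. First take $t=\frac12$, as Lemma 3 permits. Since $s\ge5$, we obtain
$$|S|-1<m+1+\frac{2m-2}{3}\le2m-1,$$
so $|S|<2m$.

Next, $\int_0^1(|L_t|+|L_{1-t}|)\,dt=2\sum_x f(x)\ge2m$. So we can choose $t$ with $|U|+|V|\ge2m$. Both sets are nonempty, because they lie in $S$ and $|S|<2m$. Lemma 4 and (5) now give
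$$|S|-1\le|X\pm S|-|X|\le m.$$
Thus $|S|\le m+1$, and so $|U|,|V|\ge m-1\ge5$. Since $|S|\ge m$, the inverse theorem applies to $X$ and $\pm S$ with $r\in\{-1,0\}$. It places $S$ in a progression with at most $m+1$ terms. (The case $r=0$ arises only if $|S|=m$, that is, if $A=S\times K$.)

Rescaling the first coordinate, we may assume that
$$\{a,b\}\subseteq S\subseteq I=[a,b],\qquad b=a+d,\tag{6}$$
with $d\in\{m-1,m\}$. We no longer need the Fourier coefficient, and (4) holds in any coordinates.

### Step 4. The case $d=m-1$

Here $A=I\times K$, so $I$ is free. By (2), $\ell I-kI=[g,p-g']$, where $g,g'$ are positive integers with $g\equiv\ell a-kb$ and $g+g'=s+\lambda+2$. Replacing $A$ by $-A$ exchanges $g$ and $g'$, so assume $g\le g'$.

Since $A$ is nontrivial, $J=[a-1,b]$ is not free. As $\ell J-kJ=[g-\ell,\,p-g'+k]$, we have $g\le\ell$ or $g'\le k$. In the second case $\ell+\lambda+2\le g\le g'\le k$. So $A$ is of type 1.

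### Step 5. Locating the interval when $d\ge m$

In this step we allow $d\in\{m,m+1\}$, for later use.

**Lemma 5.** *Let $0\le z\le m$ be an integer such that $f(x)+f(x+z)\le1$ for all $x$. Then $z=m$, and equality holds for all $x\in[a,a+m-1]$.*

*Proof.* If $z\le d/2$, summing over $x\in[a-z,b]$ gives $2m\le d+z+1\le(3m+5)/2$. This contradicts $m\ge6$. So $2z\ge d+1$, and the $z$ pairs $\{x,x+z\}$ with $x\in[a,a+z-1]$ cover $I$. Summing over these pairs gives $m\le\sum_xf(x)\le z$. Hence equality holds throughout. ∎

By (4) and Lemma 5, $Y$ is disjoint from $[-m+1,m-1]$. Let $z_0\in\{0,\dots,p-1\}$ represent $(k-1)a-(\ell-1)b$. Exchanging $a$ and $b$ in one term at a time shows that
$$z_0,\ z_0+d,\ \dots,\ z_0+(s-2)d\in Y.$$
A step of length $d\le m+1$ cannot jump over the $2m-1$ forbidden residues. So all these integers lie between $m$ and $p-m$. In other words,
$$z_0\ge m\qquad\text{and}\qquad z_1:=p-z_0-(s-2)d\ge m.$$

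Suppose that $z_0,z_1\ge m+1$. Then $p<s(m+1)$ forces $d=m$. Moreover $kI-\ell I=[z_0-m,\,p-z_1+m]$ does not contain $0$. So $I$ is free and $A$ is trivial, a contradiction.

The integer $z_1$ represents $(\ell-1)a-(k-1)b$, so replacing $A$ by $-A$ exchanges $z_0$ and $z_1$. We may therefore assume that $z_0=m$. Lemma 5 then gives
$$(k-1)a-(\ell-1)b=m,\qquad f(x)+f(x+m)=1\quad\text{for }x\in[a,a+m-1].\tag{7}$$
Also $(k-\ell)a=m+(\ell-1)d$, and this integer lies strictly between $0$ and $p$. Hence $a\ne0$.

### Step 6. The case $d=m$

Now (7) says that $ka=\ell b$, that $|A_a|+|A_b|=q$, and that $A_x=K$ for $x\in[a+1,b-1]$. Since $A$ is free, $kA_a$ and $\ell A_b$ are disjoint. Therefore $|kA_a|=|A_a|$ and $|\ell A_b|=|A_b|$.

It follows that $A_a$ is a coset of a proper subspace $H$. After a shear, $A_a=H$. If $\ell\ge2$, then $A_b$ is also a coset of a proper subspace, which gives the contradiction $q\le2q/p$. So $\ell=1$ and $A_b=K\setminus H$. Thus $-A$ is the set of type 2, with $c=-b$. This proves Theorem 1. ∎

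## 4. Proof of Theorem 2

Steps 1 and 2 and Lemma 4 apply unchanged. In place of (5) we have
$$p\le2m+1+(s-2)(m+1).$$
Since $m\ge12$, Lemma 3 gives $|L_{1/2}|\ge4$. Lemma 4 with $t=\frac12$ then yields $|S|-1\le m+1+(2m-7)/2$, so again $|S|<2m$.

Choosing $t$ with $|U|+|V|\ge2m$ as before, we get
$$|S|-1\le|X\pm S|-|X|\le m+1.$$
Hence $|U|,|V|\ge m-2\ge5$. The prime $p$ is at least $50$, so $p\ge53$, and the inverse theorem applies with $r\le1$. We obtain (6) with $m-1\le d\le m+1$.

If $d\le m$, Steps 4–6 show that $A$ is of type 1 or 2. So let $d=m+1$. By Step 5 we may assume (7). This says that $a=(\ell m+\ell-1)/(k-\ell)$, that $A_x=K$ for $x\in[a+2,b-2]$, and that
$$|A_a|+|A_{b-1}|=|A_{a+1}|+|A_b|=q.$$

Put $Z=(k-1)A_a-(\ell-1)A_b$. Then $\{m\}\times Z\subseteq(k-1)A-(\ell-1)A$. So $A_a+Z$ is disjoint from $A_{b-1}$, and $A_b-Z$ is disjoint from $A_{a+1}$. Comparing sizes gives
$$A_{b-1}=K\setminus(A_a+Z),\qquad|A_a+Z|=|A_a|,$$
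$$A_{a+1}=K\setminus(A_b-Z),\qquad|A_b-Z|=|A_b|.$$
The set $A_a+Z$ contains a translate of $2A_a$. So $A_a$ is a coset, and after a shear it is a subspace $H$.

Write $P=A_b$. Since $A_b-Z=\ell P+H$ has size $|P|$, the set $P$ is a union of cosets of $H$. Since $A_a+Z=H-(\ell-1)P$ has size $|H|$, it is a single coset, and so is $P$ if $\ell\ge2$. Thus $A=E(H,P)$.

Finally, $z_1=m+\lambda+4-s$ and $(k-1)b+(a+z_1)=\ell a$. By freeness, $H-(k-1)P$ is disjoint from $A_{a+z_1}$.

* If $\lambda=s-3$, then $A_{a+z_1}=P$. So $0\notin kP$.
* If $\lambda=s-4$, then $A_{a+z_1}=A_{b-1}$. So $H-(k-1)P$ lies in the single coset $H-(\ell-1)P$. Hence $(k-\ell)y\in H$ for every $y\in P$, and $P=H$. ∎

## 5. The listed sets all occur

This section is not needed for the proofs above. All the listed sets have size $mq$, as one sees by adding up their fibres.

**They are free.** For type 1 this is immediate from (2). For type 2, formula (2) shows that the only solution of the equation in $[c,c+m]$ is $k(c+m)=c$. It does not lift to the fibres, since $kH=H$.

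For $E(H,P)$, write the $k$ unknowns on the left as $a+u_i$ and the $\ell$ on the right as $b-v_j$, with $0\le u_i,v_j\le m+1$. Since $\ell b-ka=1$, a solution has $\sum u_i+\sum v_j\in\{1,p+1\}$.

* If the sum is $1$, the solution is $(k-1)a+(a+1)=\ell b$ or $ka=(\ell-1)b+(b-1)$. Neither lifts, by the definition of the fibres over $a+1$ and $b-1$.
* If the sum is $p+1$ and $\lambda=s-3$, the solution is $kb=\ell a$. It does not lift, because $0\notin kP$ and $P+H=P$.
* If the sum is $p+1$ and $\lambda=s-4$, the solution is $(k-1)b+(b-1)=\ell a$ or $kb=(\ell-1)a+(a+1)$. Exactly one term has fibre $K\setminus H$ and all the others have fibre $H$, so neither lifts.

**They are nontrivial.** Let $A$ be a listed set, with support $S$. Suppose that a nonzero linear form maps $A$ into a free interval with $m+1$ elements. Since $A$ has a full fibre, the form is $(x,y)\mapsto ux$ for some $u\neq0$.

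In every case $S-S\supseteq[1,m-1]$, so $u,2u,\dots,(m-1)u\in[-m,m]$. As $p>3m$, these multiples cannot wrap around, and so $u=\pm1$. Thus $S$ itself lies in a free interval $J$ with $m+1$ elements.

For $E(H,P)$ this is impossible, because $b-a=m+1$. For type 2 it is impossible, because $S$ is not free. For type 1, put $g'=s+\lambda+2-g$. Then $\ell J-kJ$ is $[g-\ell,\,p-g'+k]$ or $[g-k,\,p-g'+\ell]$. The condition on $g$ makes both intervals contain $0$ modulo $p$, a contradiction.

## References

1. B. Bajnok, On the maximum size of a $(k,l)$-sum-free subset of an abelian group, *Int. J. Number Theory* 5 (2009), 953–971.
2. T. Bier and A. Y. M. Chin, On $(k,l)$-sets in cyclic groups of odd prime order, *Bull. Austral. Math. Soc.* 63 (2001), 115–121.
3. S. Eberhard, B. Green and F. Manners, Sets of integers with no large sum-free subset, *Ann. of Math.* 180 (2014), 621–652.
4. B. Green and I. Z. Ruzsa, Sum-free sets in abelian groups, *Israel J. Math.* 147 (2005), 157–188.
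5. Y. O. Hamidoune and A. Plagne, A new critical pair theorem applied to sum-free sets in Abelian groups, *Comment. Math. Helv.* 79 (2004), 183–207.
6. Y. O. Hamidoune and Ø. J. Rødseth, An inverse theorem mod $p$, *Acta Arith.* 92 (2000), 251–262.
7. Y. O. Hamidoune, O. Serra and G. Zémor, On the critical pair theory in $\mathbb Z/p\mathbb Z$, *Acta Arith.* 121 (2006), 99–115.
8. M. Kneser, Ein Satz über abelsche Gruppen mit Anwendungen auf die Geometrie der Zahlen, *Math. Z.* 61 (1955), 429–434.
9. A. Plagne, Maximal $(k,l)$-free sets in $\mathbb Z/p\mathbb Z$ are arithmetic progressions, *Bull. Austral. Math. Soc.* 65 (2002), 137–144.
10. C. Reiher and S. Zotova, Large sum-free sets in finite vector spaces I, arXiv:2408.11232.
11. A. G. Vosper, The critical pairs of subsets of a group of prime order, *J. London Math. Soc.* 31 (1956), 200–205.
12. X. Wei, X. Zhang and G. Ge, The Hilton–Milner type results of $(k,\ell)$-sum-free sets in $\mathbb F_p^n$, arXiv:2512.22835.
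13. H. P. Yap, Maximal sum-free sets of group elements, *J. London Math. Soc.* 44 (1969), 131–136.
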